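\documentclass[aps,pre,twocolumn,amsmath,10pt]{revtex4-1}
\usepackage{amsfonts,amssymb}
\newcommand{\rvec}{\mathbf{r}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Spiral chimeras on a sphere exist for every coupling length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a chimera state, identical oscillators divide into a locked group and a drifting group. On the sphere, spiral chimeras were found asymptotically and numerically by Panaggio and Abrams, but they seemed to disappear for localized coupling and intermediate phase lag $\alpha$. Here we prove that, for every coupling length and every number of arms, spiral chimeras exist if and only if $0<|\alpha|<\pi/2$, and that there are then infinitely many. We also obtain spot chimeras for every coupling length, and chimeras on every closed orientable surface when the coupling is long ranged. Finally, we show that at any fixed coupling length all stationary chimeras on the sphere are unstable once the lag is small enough.
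\end{abstract}
\maketitle

\section{Introduction}
Kuramoto and Battogtokh discovered that nonlocal coupling can lock part of a population of identical oscillators while leaving the rest adrift \cite{KB}. These ``chimera states'' \cite{AS} have since been found on the plane \cite{SK,MLS}, the torus \cite{XKK,Laing,OWK} and the sphere \cite{PA,KC}. They solve a nonlinear integral equation, which is usually treated by expansion in a small parameter or by computer.

Here we consider the model of Panaggio and Abrams \cite{PA},
\begin{equation}\label{model}
\partial_t\psi(\rvec)=\omega-\int_{\mathbb S^2}G(\rvec,\rvec')\sin[\psi(\rvec)-\psi(\rvec')+\alpha]\,d\rvec',
\end{equation}
with phase lag $-\pi<\alpha\le\pi$ and von Mises--Fisher kernel
\begin{equation}\label{kernel}
G(\rvec,\rvec')=\frac{\kappa\, e^{\kappa\,\rvec\cdot\rvec'}}{4\pi\sinh\kappa},\qquad \kappa>0.
\end{equation}
The coupling becomes more localized as $\kappa$ grows.

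That study left the domain of existence of spiral chimeras undetermined. At intermediate lags its numerical continuation broke down before $\kappa=50$, and a true loss of solutions could not be excluded. It also suggested that spots exist for all $\kappa$, that chimeras occur on any closed orientable surface, and that the strip of stable spirals approaches $\alpha=0$ at large $\kappa$.

Our main result, Theorem~\ref{spirals}, settles the existence question for spirals without any small parameter. The key is an inequality showing that certain bands of rotation frequencies are forbidden. A branch of solutions cannot cross these bands, and a degree argument then forces it through every lag between $\pi/2$ and $0$. Theorems~\ref{spots}--\ref{unstable} address the three suggestions.

\section{Background}
Spiral chimeras were first observed on the plane \cite{SK} and were constructed there to leading order in $\alpha$ \cite{MLS}. On the sphere, Ref.~\cite{PA} gives expansions for $\kappa\ll1$ and for $\alpha\ll1$. Later studies of existence and stability on the sphere \cite{KC} and the torus \cite{XKK,Laing,OWK} use kernels with a few harmonics, numerical continuation, or both. We know of no existence proof that covers the kernel \eqref{kernel} at general $(\kappa,\alpha)$.

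Several of our tools are borrowed. Omel'chenko treated the self-consistency equation as a complex eigenvalue problem whose solutions branch from incoherence, and developed the linear stability theory \cite{Om}. Our continuation argument is a version of those of Rabinowitz \cite{Rab} and Ize \cite{Ize}. Global bifurcation has been applied to Ginzburg--Landau spirals in Refs.~\cite{Dai,GGK}. By itself it does not suffice here, because a branch could escape to ever finer spatial scales before reaching a given $\alpha$. The forbidden bands that prevent this are similar in spirit to spectral barriers for inertial manifolds \cite{CFNT}.

For stability we sum over conformal vector fields, a device of Lawson and Simons \cite{LS} and Xin \cite{Xin}. Chen proved a related instability for Ginzburg--Landau vortices \cite{Chen}.

\section{Analysis}
Let $\av{\cdot}$ be the area average, $(f,h)=\av{\bar fh}$ and $\|f\|^2=(f,f)$. The integral operator $\G$ with kernel \eqref{kernel} multiplies spherical harmonics of degree $l$ by $g_l=i_l(\kappa)/i_0(\kappa)$, where $i_l$ is a modified spherical Bessel function. We have $1=g_0>g_1>\dots>0$, and the recurrence $i_{l-1}-i_{l+1}=(2l+1)i_l/\kappa$ gives
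\begin{equation}\label{ratio}
g_l<\frac{\kappa}{2l+1}\,g_{l-1}.
\end{equation}

Let $z(\rvec)$ be the local mean of $e^{i\psi}$, and let $W=\G z=Re^{i\Psi}$ be the order parameter. In a frame rotating at frequency $\omega-\Delta$, each phase obeys $\partial_t\psi=\Delta-R\sin(\psi-\Psi+\alpha)$. As in Refs.~\cite{KB,PA}, locked oscillators sit at the stable fixed point of this equation and drifting ones follow its invariant density. Both cases are expressed by
\begin{gather}
(\eta-i\Delta)z=e^{-i\alpha}W,\label{stat}\\
\eta=\begin{cases}\sqrt{R^2-\Delta^2},&R\ge|\Delta|,\\
-i\sgn(\Delta)\sqrt{\Delta^2-R^2},&R<|\Delta|.\end{cases}\nonumber
\end{gather}
A \emph{stationary state} is a solution with $|z|\le1$. It is a \emph{chimera} if the locked region $R>|\Delta|$ and the drifting region $R<|\Delta|$ are both nonempty. These regions are open, so both then have positive area. Following Ref.~\cite{PA}, an \emph{$N$-armed spiral} has $W=A(\phi)e^{i[B(\phi)+N\theta]}$ with $N\ge1$, where $\phi$ and $\theta$ are the polar and azimuthal angles.

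\subsection{Balance relations}
Let $E=(z,\G z)$, so that $0<E\le\|z\|^2$ when $z\ne0$. Multiplying Eq.~\eqref{stat} by $\bar z$ and averaging gives
\begin{align}
E\cos\alpha&=\av{\re\eta},\label{balc}\\
E\sin\alpha&=\sgn(\Delta)\av{(|\Delta|+|\im\eta|)|z|^2}.\label{bals}
\end{align}
Neither right side vanishes for a chimera, and the first is positive. Chimeras therefore require $0<|\alpha|<\pi/2$. Equation \eqref{bals} also gives $|\Delta|\le|\sin\alpha|$ whenever $z\ne0$.

Complex conjugation reverses the signs of $\alpha$ and $\Delta$, so in constructing solutions we take both positive. Put $\beta=\pi/2-\alpha$, $w=W/\Delta$ and $\lambda=\Delta e^{-i\beta}$. Then $z=e^{i\beta}u$, and Eq.~\eqref{stat} is equivalent to the self-consistency equation of Ref.~\cite{PA},
\begin{equation}\label{sc}
\lambda w=\G u,\quad u=H(|w|)w,\quad H(s)=\frac1{1+\sqrt{1-s^2}}.
\end{equation}
For $s>1$ the root means $i\sqrt{s^2-1}$. The function $H$ is continuous, with $\re H>0$, $|H|\le1$ and $|sH|\le1$.

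\subsection{Forbidden frequencies}\label{sec:gap}
This subsection and Sec.~\ref{sec:cont} apply on any closed surface, to any positive definite $\G$ of norm one with a continuous kernel. Let $X$ be a closed complex subspace of $L^2$ preserved by $\G$ and by $w\mapsto H(|w|)w$. Let $e_j$ be an orthonormal eigenbasis of $X$, with eigenvalues $\gamma_1\ge\gamma_2\ge\dots>0$. We also allow the truncated equation
\begin{equation}\label{trunc}
\lambda w=\G P_mu,\qquad w\in P_mX,
\end{equation}
where $P_m$ projects onto the first $m$ modes. The case $m=\infty$ is Eq.~\eqref{sc}.

Consider any solution with $w\ne0$ and $\lambda\in\mathbb C$. Its coefficients satisfy $\lambda w_j=\gamma_ju_j$ for $j\le m$. Since $s^2H(s)=1-\sqrt{1-s^2}$,
\begin{equation}\label{J}
\lambda\sum_j\frac{|w_j|^2}{\gamma_j}=(w,u)=p-iq,
\end{equation}
where
\[
p=\Big\langle1-\sqrt{(1-|w|^2)_+}\Big\rangle,\qquad q=\Big\langle\sqrt{(|w|^2-1)_+}\Big\rangle.
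\]
Here $0<p\le1$ and $q\ge0$. Thus $\lambda$ automatically has the form $\Delta e^{-i\beta}$ with $\Delta>0$ and $0<\alpha\le\pi/2$, and
\begin{equation}\label{lag}
q=p\cot\alpha.
\end{equation}
In particular, there is a locked region exactly when $\alpha<\pi/2$. Define
\[
D=\frac{\Delta}{\sin\alpha},\qquad S_n=\sum_{j\le n}\frac{\max|e_j|^2}{\gamma_j}.
\]
For $m=\infty$, Eq.~\eqref{J} also gives
\begin{equation}\label{EDp}
E=\Delta\,|p-iq|=Dp.
\end{equation}

\begin{lemma}\label{gap}
For every nonzero solution of Eq.~\eqref{trunc} and every $n<m$,
\begin{equation}\label{key}
3S_nD+\gamma_{n+1}/D\ge1.
\end{equation}
\end{lemma}

\emph{Proof.} For $s\le1$ we have $1/2\le H\le1$. For $s>1$ we have $|sH|=\re(s^2H)=1$ and $s\le1+\sqrt{s^2-1}$. In both cases
\begin{gather*}
|sH|^2\le\re(s^2H),\\
s\le\sqrt{2\re(s^2H)}+\sqrt{(s^2-1)_+}.
\end{gather*}
Averaging, and using Eq.~\eqref{lag} and $p\le\sqrt p$, we obtain
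\begin{equation}\label{L1}
\|u\|^2\le p,\qquad
\av{|w|}\le\sqrt p\,(\sqrt2+\cot\alpha)\le\frac{\sqrt{3p}}{\sin\alpha}.
\end{equation}
Now take the modulus of Eq.~\eqref{J}. For $j\le n$ use $|w_j|\le\av{|w|}\max|e_j|$, and for $j>n$ use $|w_j|\le\gamma_j|u_j|/\Delta$. This gives
\[
\frac p{\sin\alpha}\le\Delta S_n\frac{3p}{\sin^2\alpha}+\frac{\gamma_{n+1}}\Delta\,p,
\]
which is Eq.~\eqref{key}. \hfill$\square$

We say that there is a \emph{gap at $n$} if $12\gamma_{n+1}S_n<1$. In that case Eq.~\eqref{key} fails throughout the band
\begin{equation}\label{band}
2\gamma_{n+1}\le D\le\frac1{6S_n},
\end{equation}
so no solution lies there. The band does not depend on $\alpha$ or $m$. Since $S_n\ge1/\gamma_n$, the number $\gamma_j/2$ lies above the band for $j\le n$ and below it for $j>n$.

\subsection{Gaps on the sphere}\label{sec:sphere}
Fix $N\ge1$ and a parity. Let $X$ consist of the functions $f(\phi)e^{iN\theta}$ with that parity under reflection in the equator. Its eigenfunctions are the harmonics $Y_l^N$, with $l$ increasing in steps of two, and $|Y_l^N|^2\le2l+1$ by the addition theorem.

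Suppose that $e_n$ has degree $L$. The numbers $2l+1$ for the earlier modes sum to at most $L(L-1)/2$. By Eq.~\eqref{ratio}, each of these modes has $g_L/g_l<\kappa^2/(4L^2-1)$. Hence
\[
g_LS_n\le2L+1+\frac{\kappa^2}8,\qquad
\frac{\gamma_{n+1}}{g_L}=\frac{g_{L+2}}{g_L}<\frac{\kappa^2}{(2L+3)^2}.
\]
Whenever
\begin{equation}\label{Lcond}
2L+3\ge13\kappa^2,
\end{equation}
it follows that $g_LS_n\le\frac{105}{104}(2L+3)$, and so
\begin{equation}\label{spheregap}
12\gamma_{n+1}S_n<\frac{12}{13}\cdot\frac{105}{104}<1,\qquad
\frac1{6S_n}>\frac{g_L}{7(2L+3)}.
\end{equation}
Thus there are infinitely many gaps for every $\kappa$.

\section{Continuation}\label{sec:cont}
To include the incoherent state, write $w=\rho v$ with $\rho\ge0$ and $\|v\|=1$. Equation \eqref{trunc} becomes
\begin{equation}\label{blow}
\lambda v=F_\rho(v):=\G P_m[H(\rho|v|)v].
\end{equation}
At $\rho=0$ its solutions are the eigenfunctions, with $\alpha=\pi/2$ and $D=\lambda=\gamma_j/2$. These also avoid the band \eqref{band}. The quantities $\alpha$ and $D$ are continuous on the solution set, so \emph{a connected set of solutions stays on one side of every band}.

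The \emph{branch} from $\gamma_k$ is the connected component of solutions $(\rho,v,\lambda)$, with $m=\infty$, that contains the unit eigenfunctions of $\gamma_k$ at $\rho=0$. We use the uniform norm for $v$.

\begin{lemma}\label{cont}
If there is a gap at some $n\ge k$, then $\alpha$ takes every value in $(0,\pi/2]$ on the branch from $\gamma_k$.
\end{lemma}

\emph{Proof.} We use Whyburn's lemma \cite{Why}: if no component of a compact metric space meets both of two closed sets, then the space splits into two disjoint compact parts, one containing each set. Fix $0<\alpha_*<\pi/2$ and a finite $m>n$.

\textit{Step 1: Indices.} The field $F_\rho(v)-(v,F_\rho(v))v$ is orthogonal to $v$ and commutes with phase shifts. It therefore defines a continuous vector field on $\mathbb{CP}^{m-1}$, whose zeros are the solutions of Eq.~\eqref{blow} modulo phase. At $\rho=0$ these are the projectivized eigenspaces.

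If we perturb the $\gamma_j$ to be distinct, an eigenspace of dimension $d$ splits into $d$ zeros. The linearization at each is complex linear and invertible, so its real determinant is positive. Each eigenspace thus has Poincar\'e--Hopf index $d>0$.

\textit{Step 2: The truncated branch is unbounded.} Let $Z$ be the component of zeros in $[0,\infty)\times\mathbb{CP}^{m-1}$ that starts at $\gamma_k$. Suppose that $\rho<\rho_1$ on $Z$. Whyburn's lemma gives a relatively open neighborhood of $Z$ in $\{\rho<\rho_1\}$ with no zeros on its boundary. By homotopy invariance, its total index at $\rho=0$ equals its total index at $\rho_1$, which is zero. But its zeros at $\rho=0$ form a nonempty union of eigenspaces, contradicting Step 1.

\textit{Step 3: It reaches $\alpha_*$.} By Eq.~\eqref{L1} and the equivalence of norms on $P_mX$, the set $Z\cap\{\alpha\ge\alpha_*\}$ is compact. Its component $Z_m$ through the starting eigenspace meets $\{\alpha=\alpha_*\}$. Otherwise Whyburn's lemma would give a nonempty compact open subset of the connected, unbounded set $Z$. Restoring the phase of $v$ leaves $Z_m$ connected.

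\textit{Step 4: Removing the truncation.} The set $Z_m$ starts above the band at $n$, so on $Z_m$
\[
1\ge|\lambda|\ge\delta:=\frac{\sin\alpha_*}{6S_n},
\]
independently of $m$. Hence $\rho\le1/\delta$, and $v$ lies in the image under $\G$ of the $L^2$ ball of radius $1/\delta$. By the Arzel\`a--Ascoli theorem, all the $Z_m$ lie in one compact set.

A subsequence therefore converges in the Hausdorff metric to a compact connected set. This set contains the starting eigenfunctions and a point with $\alpha=\alpha_*$. Its points solve the full equation, because $H$ is continuous and $\|\G-\G P_m\|=\gamma_{m+1}\to0$ on $X$. \hfill$\square$

\section{Results}
\subsection{Existence}
\subsubsection{Spiral chimeras}
For $l\ge N\ge1$, let $\mathcal C_{N,l}$ be the branch that starts from $Y_l^N$ in the space $X$ of Sec.~\ref{sec:sphere}.

\begin{theorem}\label{spirals}
For every $\kappa>0$ and $N\ge1$, $N$-armed spiral chimeras exist if and only if $0<|\alpha|<\pi/2$. More precisely:

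(a) Each branch $\mathcal C_{N,l}$ contains a chimera for every $0<\alpha<\pi/2$.

(b) If $L\ge l$ has the parity of $l$ and satisfies Eq.~\eqref{Lcond}, then along this branch
\[
\Delta>\frac{g_L\sin\alpha}{7(2L+3)}.
\]

(c) For each such $\alpha$ there are infinitely many $N$-armed spiral chimeras with distinct frequencies.

(d) Along each branch the fraction drifting tends to $0$ as $\alpha\to0$, tends to $1$ as $\alpha\to\pi/2$, and takes every value in between.
\end{theorem}

\emph{Proof.} Necessity follows from Eqs.~\eqref{balc} and \eqref{bals}. Equation \eqref{spheregap} and Lemma~\ref{cont} give a solution on $\mathcal C_{N,l}$ for each $0<\alpha<\pi/2$. It has a locked region by Eq.~\eqref{lag}. Since $w$ is continuous and proportional to $e^{iN\theta}$, it vanishes at the poles, so each pole lies in a drifting cap. This proves (a), and conjugation covers negative lags.

The branch starts above the band at degree $L$, which gives (b). For every large $L$, this band separates $\mathcal C_{N,L}$ from $\mathcal C_{N,L+2},\mathcal C_{N,L+4},\dots$, which gives (c). Part (d) is proved in Appendix~\ref{app:frac}. \hfill$\square$

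The branch $\mathcal C_{1,1}$ extends the near-global spirals of Ref.~\cite{PA}. Indeed, for $13\kappa^2\le5$, part (b) gives $D>g_1/35$. The higher harmonics of $W$ have norm at most $g_3\|z\|$, while $\|W\|\ge E/\|z\|\ge D\|z\|$ by Eqs.~\eqref{EDp} and \eqref{L1}. So $W$ is a multiple of $\sin\phi\,e^{i\theta}$ up to a relative error below $35g_3/g_1<\kappa^2$, uniformly in $\alpha$.

\subsubsection{Spot chimeras}
\begin{theorem}\label{spots}
For every $\kappa>0$ there is an $\alpha_1<\pi/2$ such that an axisymmetric chimera exists for every $\alpha_1<\alpha<\pi/2$, with $R$ strictly monotone in $\phi$. It thus has one locked cap and one drifting cap.
\end{theorem}
The proof is a fixed point argument, given in Appendix~\ref{app:spot}.

\subsubsection{Other closed surfaces}
Let $\mathcal M$ be a smooth, closed, connected, orientable Riemannian surface. We replace Eq.~\eqref{kernel} by the heat kernel, $\G=e^{\tau\nabla^2}$, whose coupling length grows with $\tau$. Every oscillator still receives total coupling one, so the oscillators remain identical.

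\begin{theorem}\label{surfaces}
(a) On any such $\mathcal M$, for each sufficiently large $\tau$, chimeras exist for all $\alpha$ in some interval $(\alpha_1,\pi/2)$.

(b) Suppose that the first nonzero Laplace eigenvalue is simple, and let $0<\alpha_*<\pi/2$. For each sufficiently large $\tau$, chimeras exist for all $\alpha_*\le\alpha<\pi/2$.

(c) If $\mathcal M$ is a surface of revolution of genus zero, then $N$-armed spiral chimeras exist for all $\tau>0$, $N\ge1$ and $0<\alpha<\pi/2$.
\end{theorem}
The hypothesis of (b) holds for generic metrics \cite{Uhl}. The proof is in Appendix~\ref{app:surf}.

\subsection{Stability}
We return to the sphere and the kernel \eqref{kernel}. Stationary states are equilibria of the Ott--Antonsen equation \cite{OA,Om},
\[
\partial_tz=i\Delta z+\tfrac12(e^{-i\alpha}W-e^{i\alpha}\bar Wz^2),
\]
which describes an invariant family of phase distributions for Eq.~\eqref{model}. Acting on a perturbation and its conjugate, its linearization is
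\begin{equation}\label{lin}
\mathcal L=-\begin{pmatrix}\eta&0\\0&\bar\eta\end{pmatrix}+M\G,
\end{equation}
where
\[
M=\frac12\begin{pmatrix}e^{-i\alpha}&-e^{i\alpha}z^2\\-e^{-i\alpha}\bar z^2&e^{i\alpha}\end{pmatrix}.
\]
We call a state \emph{unstable} if $\mathcal L$ has an eigenvalue with positive real part.

\begin{theorem}\label{unstable}
Let $\kappa_*>0$ and $0<\alpha_*<\pi/2$. There are $\alpha_0>0$ and $E_0>0$ such that, for all $\kappa\le\kappa_*$:

(a) If $|\alpha|<\alpha_0$, every stationary state other than uniform synchrony is unstable.

(b) If $|\alpha|\le\alpha_*$, every chimera with $E<E_0$ is unstable.
\end{theorem}

The proof, in Appendix~\ref{app:stab}, assumes no symmetry of the state. By (a), stable stationary chimeras can approach $\alpha=0$ only if $\kappa\to\infty$. In this small-lag regime the simulations of Ref.~\cite{PA} had too few drifting oscillators to decide stability. A spiral has $\av z=0$, and hence $E\le g_1<\kappa/3$. Part (b) therefore shows that all spiral chimeras with $|\alpha|\le\alpha_*$ are unstable when the coupling is close enough to global.

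\section{Discussion and conclusions}
The domain of existence of spiral chimeras on the sphere is the whole region $\kappa>0$, $0<|\alpha|<\pi/2$. The breakdown of continuation reported in Ref.~\cite{PA} therefore does not mark a hole in that domain. For every coupling length, a connected family of spirals leads from incoherence to arbitrarily small drifting fractions.

Some questions remain open. The branches need not be graphs over $\alpha$, and we have not excluded folds, which could stall a numerical method. Our spirals have a drifting cap at each pole, but we have not shown that $\mathcal C_{1,1}$ is always free of additional drifting bands. Theorem~\ref{unstable} gives no explicit thresholds, and it does not prove stability inside the strip observed in Ref.~\cite{PA}. All results concern the continuum limit.

\appendix
\section{Fraction drifting}\label{app:frac}
Every sequence of states has a subsequence along which $z$ converges weakly and $W=\G z$ converges uniformly. All functions $\G z$, including these limits, are real analytic. For $w$ vanishing at the poles, the set $|w|=1$ therefore has zero area. It follows that the fraction drifting is continuous along a branch, and it remains to find its limits.

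As $\alpha\to\pi/2$, Theorem~\ref{spirals}(b) keeps $\Delta$ away from zero. Any limit of $w$ has $q=0$ by Eq.~\eqref{lag}, and hence $|w|<1$ almost everywhere. The fraction tends to $1$.

For $\alpha\to0$, the Cauchy--Schwarz inequality gives $R^2\le CE$ with $C=\sum_l(2l+1)g_l$. The locked fraction is at most $p=E/D$. Equation \eqref{balc} then yields $E\cos\alpha\le\sqrt{CE}\,E/D$, so
\[
\av R\ge E\ge D^2\cos^2\alpha/C.
\]
Since $D$ is bounded below, any limit of $W$ is not identically zero. Being analytic, it is nonzero almost everywhere. Since $\Delta\le\sin\alpha\to0$, the fraction tends to $0$. \hfill$\square$

\section{Construction of spots}\label{app:spot}
Let $x=\cos\phi$. On functions $f(\phi)e^{i\theta}$, the operator $\G$ has the kernel \cite{PA}
\[
K_1=\frac{\kappa}{2\sinh\kappa}\,e^{\kappa\cos\phi\cos\phi'}I_1(\kappa\sin\phi\sin\phi')
\]
with respect to $\sin\phi'\,d\phi'$. The ratio $K_1/(\sin\phi\sin\phi')$ lies between positive constants $c_1$ and $c_2$. The rotation generator $e^{i\theta}(\partial_\phi+i\cot\phi\,\partial_\theta)$ commutes with $\G$. Applying it to an increasing, absolutely continuous $f(x)$ gives
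\begin{equation}\label{mono}
c_1V\le(\G f)'\le c_2V,\qquad V=\int_{-1}^1(1-x^2)f'\,dx.
\end{equation}

Put $a_0=e^{-2\kappa}/2$, $\Lambda=2c_2/c_1$ and $\delta=\min\{1/4,c_1^2/(36\Lambda)\}$. Let $\mathcal K$ be the set of real pairs $(a,b)\in C^1[-1,1]\times C[-1,1]$ with
\begin{gather*}
a(1)=1,\qquad b(1)=0,\qquad \max b-\min b\le b_0,\\
a\ge a_0,\qquad \min a'\ge\delta,\qquad \max a'\le\Lambda\min a'.
\end{gather*}
It is nonempty, closed, bounded and convex. For $0\le\epsilon\le\epsilon_0$, set $w=(1+\epsilon)ae^{ib}$ and $U=\G u$. Map $(a,b)$ to the pair $(\tilde a,\tilde b)$ defined by $\tilde ae^{i\tilde b}=U/U(1)$. We show that $\mathcal K$ is invariant if $b_0$, and then $\epsilon_0\le\delta$, are chosen small.

First let $\epsilon=0$ and $b=0$, and write $d=\min a'$. Then $1-a^2\le4\Lambda d$, so for $x<1$
\[
u'\ge\frac{a'}{2\sqrt{1-a^2}}\ge\frac14\sqrt{d/\Lambda}.
\]
Equation \eqref{mono} and $U(1)\le1$ give
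\[
\min\tilde a'\ge\frac{c_1}3\sqrt{\delta/\Lambda}\ge2\delta,\qquad
\max\tilde a'\le\frac\Lambda2\min\tilde a'.
\]
Also $\tilde a\ge\min G/\max G=2a_0$. The three inequalities for $\tilde a$ thus hold with a uniform margin. They persist for small $b_0$ and $\epsilon_0$, because $U\ge a_0/2$ in the case just treated, $w\mapsto u$ is uniformly continuous, and $\G$ is bounded from $C$ to $C^2$.

Next, $\arg u$ lies in an interval of length $\ell=b_0+\arccos[1/(1+\epsilon)]$, which we center at zero by a phase shift. Then $\tan\arg U(x)$ is an average of $\tan\arg u$ with weight proportional to $G\re u$. The normalized weights for two values of $x$ have ratio at least $e^{-4\kappa}$. Hence
\[
\max\tilde b-\min\tilde b\le2(1-e^{-4\kappa})\tan(\ell/2),
\]
which is below $b_0$ for small $b_0$ and then small $\epsilon_0$.

We now have a continuous compact map $[0,\epsilon_0]\times\mathcal K\to\mathcal K$. Such a map has a connected set of fixed points joining $\epsilon=0$ to $\epsilon=\epsilon_0$ \cite{Browder}. Each solves Eq.~\eqref{sc} with $\lambda=U(1)/(1+\epsilon)$. By Eq.~\eqref{lag}, $\alpha=\pi/2$ exactly when $\epsilon=0$, so the lags fill an interval ending at $\pi/2$. Finally, $|w|$ increases strictly from a value at most $(1+\delta)(1-2\delta)<1$ to $1+\epsilon$. \hfill$\square$

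\section{Closed surfaces}\label{app:surf}
Let $0=\mu_0<\mu_1<\mu_2<\cdots$ be the distinct eigenvalues of $-\nabla^2$, and take $X=L^2$. At the last mode belonging to $\mu_k$, we have $\gamma_{n+1}S_n=O(e^{-\tau(\mu_{k+1}-\mu_k)})$. For large $\tau$ there are thus gaps after $\mu_0$ and $\mu_1$. By Lemma~\ref{cont}, the branch from $\mu_1$ attains all lags, and on it
\begin{equation}\label{window}
c\,e^{-\tau\mu_1}<D<2e^{-\tau\mu_1}<1
\end{equation}
with $c>0$ independent of $\tau$. We must show that there is a drifting region.

(a) Suppose that $|w|\ge1$ everywhere along a sequence with $\alpha\to\pi/2$. By Eq.~\eqref{window} a subsequence converges uniformly, and by Eq.~\eqref{lag} the limit has $|w|\equiv1$. Then $\G w=\lambda w$ with $\lambda<1$, so $w$ is a nonconstant Laplace eigenfunction.

Writing $w=e^{iB}$ locally, we find that $B$ is harmonic and $|\nabla B|$ is a positive constant. Up to scale, $B$ and its harmonic conjugate are then Euclidean coordinates, so $\mathcal M$ is a flat torus. In that case take $X$ to be the functions that are odd under $\rvec\mapsto-\rvec$. There is again a gap for large $\tau$, and every solution drifts near $\rvec=0$.

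(b) Suppose that $|w|\ge1$ everywhere along a sequence with $\tau\to\infty$ and $\alpha\ge\alpha_*$. The first two coefficients of $w$ are bounded by Eq.~\eqref{L1}. The remainder of $w=\G u/\lambda$ is uniformly $O(e^{-\tau(\mu_2-\mu_1)})$. A subsequence therefore converges uniformly to $w=w_1+w_2e_2$, where $e_2$ can be taken real. In the limit $\av u=0$, because $\av u=\lambda\av w$ and $\lambda\to0$.

The image of the limit is a segment that avoids the open unit disk. After a phase shift, $\re w\ge1$. With $s=\sqrt{|w|^2-1}\ge|\im w|$, we have
\[
\im u=\frac{\im w-s\re w}{|w|^2}\le0.
\]
Equality requires $w=1+is$, that is, $u=1$. This contradicts $\av u=0$.

(c) Write the metric as $ds^2+r(s)^2d\theta^2$ with $0<s<\ell$, and let $X$ consist of the functions $f(s)e^{iN\theta}$. Acting on $\sqrt r\,f$, the operator $-\nabla^2$ becomes
\[
-\frac{d^2}{ds^2}+\frac{N^2-r'^2/4}{r^2}+\frac{r''}{2r},
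\]
with Dirichlet conditions. The potential is bounded below, since $r'^2\to1$ at the poles and $-r''/r$ is the curvature. The eigenvalues $\nu_n$ in $X$ thus satisfy $\nu_n\ge(\pi n/\ell)^2-C$.

Consequently $\sqrt{\nu_{n+1}}-\sqrt{\nu_n}\ge\pi/(2\ell)$ for infinitely many $n$. Sobolev's inequality gives $\max|e_n|\le C(1+\nu_n)$. Along these $n$,
\[
\gamma_{n+1}S_n\le C^2n(1+\nu_n)^2e^{-\tau\pi\sqrt{\nu_n}/\ell}\to0.
\]
Lemma~\ref{cont} applies, and the solutions vanish at the poles. \hfill$\square$

\section{Instability}\label{app:stab}
If either part of Theorem~\ref{unstable} fails, there is a sequence of counterexamples $z_n$, none of them unstable. In case (a), $\alpha_n\to0$ and $|\Delta_n|\le|\sin\alpha_n|$. (For $z_n=0$ the frame is arbitrary, and we take $\Delta_n=0$.) In case (b), $E_n\to0$ and $\Delta_n^2<\max R_n^2\le CE_n$. In both cases $\Delta_n\to0$.

\subsection{The limiting problem}
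Pass to a subsequence with $\kappa_n\to\kappa\in[0,\kappa_*]$, $\alpha_n\to\alpha$, and weak limits $z_n\rightharpoonup z$ and $z_n^2\rightharpoonup\zeta$. For $\kappa=0$, $\G$ is the area average. Then $W_n\to W=\G z$ uniformly. Also $\eta_n\to R=|W|$ uniformly, since $|\eta_n-R_n|\le|\Delta_n|$.

For $\re\sigma>0$, define the compact operators
\[
T_n(\sigma)=\G_n^{1/2}\operatorname{diag}(\sigma+\eta_n,\sigma+\bar\eta_n)^{-1}M_n\G_n^{1/2}.
\]
If $T_n(\sigma)y=y\ne0$, then $\operatorname{diag}(\sigma+\eta_n,\sigma+\bar\eta_n)^{-1}M_n\G_n^{1/2}y$ is an eigenvector of $\mathcal L_n$ with eigenvalue $\sigma$. Hence $I-T_n(\sigma)$ is invertible throughout the half plane.

The operators $\G_n^{1/2}$ converge in norm to the compact operator $\G^{1/2}$. Weak convergence of the middle factors therefore gives convergence in norm, locally uniformly in $\sigma$, to
\[
T(\sigma)=\G^{1/2}(\sigma+R)^{-1}M\G^{1/2}.
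\]
Here $M$ has $\zeta$ in place of $z^2$.

The limit $I-T(\sigma)$ is also invertible throughout the half plane. Indeed, it is invertible for large $\sigma$, so any singular point is isolated by the analytic Fredholm theorem. On a small circle around such a point, the inverses $(I-T_n)^{-1}$ are uniformly bounded. By the maximum principle they are bounded at its center, so the point is not singular.

In case (b), $R=0$. The operator $\G^{1/2}M\G^{1/2}$ is of trace class, with trace $\cos\alpha\sum_l(2l+1)g_l>0$. The trace is the sum of the eigenvalues by Lidskii's theorem, so some eigenvalue $\sigma$ has positive real part. Then $I-T(\sigma)$ is singular. This contradiction proves (b).

\subsection{Vanishing lag}
In case (a), $\alpha=0$ and $T(\sigma)$ is self-adjoint for $\sigma>0$. Its top eigenvalue is continuous in $\sigma$, tends to zero at infinity and never equals one. Thus $T(\sigma)\le I$. Testing this on $\G^{1/2}(f,\bar f)$ gives
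\begin{equation}\label{test}
\Big\langle\frac{|\G f|^2-\re[\bar\zeta(\G f)^2]}{\sigma+R}\Big\rangle\le2(f,\G f).
\end{equation}
Add the cases $f=1$ and $f=i$, and let $\sigma\to0$. The result is $\av{1/R}\le2$. So $R>0$ almost everywhere, and Eq.~\eqref{stat} shows that $z=W/R$ and $\zeta=z^2$. Equation \eqref{test} now yields
\begin{equation}\label{second}
\Big\langle\frac{[\im(\bar z\,\G f)]^2}R\Big\rangle\le(f,\G f).
\end{equation}
This extends to $f\in L^1$, because $G$ is bounded and $1/R$ is integrable.

The gradient of $W/\sqrt{R^2+\epsilon^2}$ is dominated by $2|\nabla W|/R$. Letting $\epsilon\to0$, we see that $z$ has an integrable weak gradient
\[
\nabla z=iz\xi,\qquad \xi=\im(\bar z\nabla W)/R.
\]
Let $\nabla_a$, $a=1,2,3$, be the Cartesian components of the surface gradient. These are conformal vector fields. Put $f_a=\nabla_az$ and $Q_a=(f_a,\G f_a)$. By Cauchy--Schwarz and Eq.~\eqref{second},
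\[
Q_a=\av{\xi_a\im(\bar z\,\G f_a)}\le\av{R\xi_a^2}^{1/2}Q_a^{1/2}.
\]
Let $z^{(l)}$ be the part of $z$ of degree $l$. Summing over $a$ and integrating by parts gives
\begin{align}
\sum_aQ_a&\le\av{R|\xi|^2}=\re\av{\nabla\bar z\cdot\nabla W}\nonumber\\
&=\sum_ll(l+1)g_l\|z^{(l)}\|^2.\label{upper}
\end{align}

The left side can also be computed exactly. The operator $\sum_a\nabla_a^*\G\nabla_a$ has a smooth kernel and commutes with rotations, so it is a scalar on each degree. Let $Y$ be a unit harmonic of degree $l$, with homogeneous harmonic extension $P$. Then $\nabla_aY=\partial_aP-lr_aY$ contains only degrees $l\pm1$, and its part of degree $l-1$ is $\frac{l+1}{2l+1}\partial_aP$. Since $\sum_a\|\partial_aP\|^2=l(2l+1)$ and $\sum_a\|\nabla_aY\|^2=l(l+1)$,
\begin{equation}\label{exact}
\sum_aQ_a=\sum_{l\ge1}l(l+1)\frac{(l+1)g_{l-1}+lg_{l+1}}{2l+1}\|z^{(l)}\|^2.
\end{equation}

For $\kappa>0$, the fraction in Eq.~\eqref{exact} strictly exceeds $g_l$. To see this, let $y(\kappa)=\kappa i_l(\kappa)$. By the Bessel recurrences, the claim is that $y'>y$. This holds because $y(0)=y'(0)=0$ and
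\[
[e^\kappa(y'-y)]'=e^\kappa(y''-y)=e^\kappa\,l(l+1)\,y/\kappa^2>0.
\]
Equations \eqref{upper} and \eqref{exact} therefore force $z$ to be constant. For $\kappa=0$ it is constant because $W$ is. In either case $|z|=R=1$.

It follows from Eq.~\eqref{stat} that for large $n$ the state $z_n=e^{i\psi_n}$ is fully locked, with $\psi_n$ continuous and uniformly close to a constant. At every $\rvec$ it satisfies
\[
\Delta_n=\int G_n(\rvec,\rvec')\sin[\psi_n(\rvec)-\psi_n(\rvec')+\alpha_n]\,d\rvec'.
\]
If $\psi_n$ were not constant, this would give $\Delta_n>\sin\alpha_n$ at its maximum and $\Delta_n<\sin\alpha_n$ at its minimum. So $z_n$ is uniform synchrony, contrary to assumption. This proves (a). \hfill$\square$

\end{document}
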